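\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mtm}{M^{-\tau}}

\begin{document}

\title{A short proof of multiplicative Atiyah duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold. A theorem of R.~L.~Cohen realizes the Thom spectrum $\mtm$ of its stable normal bundle as a commutative symmetric ring spectrum with unit, and Atiyah duality $\mtm\to F(M,S)$ as an equivalence of ring spectra. We give a short proof. We apply the Pontrjagin--Thom construction to all smooth maps from $M$ to Euclidean space, whether or not they are embeddings. The zero map then supplies the unit, the ring axioms hold by inspection, and an explicit deformation shows that the homotopy type is the right one. The resulting symmetric spectrum is of the ordinary kind and depends on no choices.
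\end{abstract}

\section*{Introduction}

Let $M$ be a closed, connected, smooth manifold. An embedding $e:M\to\R^k$ with normal bundle $\eta$ has a Thom space $M^\eta$ and a Thom spectrum $\Sigma^{-k}M^\eta$. Subtracting points of $M$ from points of a tubular neighborhood defines a map
\[
a:\Sigma^{-k}M^\eta\longrightarrow F(M,S),
\]
where the $m$th space of the target consists of all maps $M\to S^m$. By the duality theorem of Milnor--Spanier \cite{ms} and Atiyah \cite{atiyah}, it is an equivalence.

Under the pointwise smash product, $F(M,S)$ is a commutative symmetric ring spectrum \cite{hss,mmss}. With string topology in view, Cohen \cite{cohen} used Pontrjagin--Thom collapses to put such a structure on a geometric model of the source. We reprove his theorem, using the model $\mtm$ of Definition~\ref{model} below.

\begin{theorem}\label{main}
The spectrum $\mtm$ is a commutative symmetric ring spectrum with unit, and the duality map
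\[
\alpha:\mtm\longrightarrow F(M,S)
\]
is a unital map of symmetric ring spectra and a $\pi_*$-isomorphism. They model the Thom spectrum and its classical duality map: for every embedding $e$ there is a $\pi_*$-isomorphism $j:\Sigma^{-k}M^\eta\to\mtm$ with $\alpha j=a$.
\end{theorem}

Cohen constructs two models. The first assembles the Thom spaces of all embeddings with all admissible tube radii, and has no unit. The second has a unit. It uses a fixed embedding in $\R^k$, Stiefel manifolds, and Hovey's symmetric spectra over $S^k$ \cite{hovey}, and it is compared with $F(M,S)$ through a spectrum of sections of sphere bundles. Moriya \cite[\S2.2]{moriya} gives a variant of the first model. The simplest earlier treatment we know is Royer's \cite[\S3]{royer}, which cuts the second model down to the diagonal embeddings $M\to(\R^k)^m$. It still requires spectra over $S^k$, a chosen embedding and tube, and auxiliary models of the sphere spectrum.

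There is a reason for these auxiliary objects. In both unital models the unit is a collapse map, whereas the unit of $F(M,S)$ is injective at every level. Neither model can therefore map to $F(M,S)$ itself in a way that strictly preserves units.

We keep the formulas of Cohen's first model, fix the radius at $1$, and stop requiring the maps to be embeddings. The zero map gives a unit, which $\alpha$ preserves exactly. No connectivity estimate, auxiliary ring spectrum or change of category is needed, and the model is functorial for all smooth maps. The only thing to prove is that the extra maps do no harm. The deformation that shows this is made from two familiar ones: the contraction of an embedding to a constant map, which Rezk \cite{rezk} uses to verify the unit law up to homotopy, and the straight-line homotopy from the standard proof of duality (see \cite{dp}). Like Cohen, we quote the classical theorem that $a$ is an equivalence. A closing remark shows how to avoid even that.

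Section 1 defines $\mtm$ and $\alpha$ and checks their multiplicative properties. Section 2 gives the deformation and proves Theorem~\ref{main}. It ends with two complements that are not needed for the proof.

\section{The ring spectrum $\mtm$}

We work with compactly generated spaces, so that a product of quotient maps is a quotient map, and we put $X/\emptyset=X_+$. On $\R^m$ we use the norm $|v|=\max_i|v_i|$, and we set
\[
S^m=\R^m/\{v:|v|\ge1\}.
\]
With this norm, concatenation of coordinates identifies $S^m\wedge S^n$ with $S^{m+n}$.

A commutative symmetric ring spectrum is a commutative monoid in symmetric sequences together with a monoid map from $S=\{S^m\}$. Explicitly, it consists of based $\Sigma_m$-spaces $R_m$ with
\begin{itemize}
\item $\Sigma_m\times\Sigma_n$-equivariant products $R_m\wedge R_n\to R_{m+n}$, which are associative, have an identity in $R_0$, and are commutative up to the permutation exchanging the two blocks;
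\item equivariant maps $u:S^m\to R_m$, the unit, which preserve products and the identity.
\end{itemize}
The structure maps are $v\wedge x\mapsto u(v)\cdot x$, and $\pi_qR=\operatorname{colim}_m\pi_{q+m}R_m$. The unit of $F(M,S)$ is the inclusion of the constant maps.

For any smooth map $g:M\to\R^m$, consider the following neighborhood of its image:
\[
\nu(g)=\{v\in\R^m:\ |v-g(y)|<1\text{ for some }y\in M\}.
\]
We assemble the Pontrjagin--Thom quotients $\R^m/(\R^m-\nu(g))$ into one space.

\begin{definition}\label{model}
Give $C^\infty(M,\R^m)$ its usual topology, and let
\[
\mtm_m=\bigl(C^\infty(M,\R^m)\times\R^m\bigr)\big/\{(g,v):v\notin\nu(g)\},
\]
with $\Sigma_m$ permuting the coordinates of $g$ and $v$. Write $[g,v]$ for the class of $(g,v)$. The product, unit and duality map are
\[
[g,v]\cdot[h,w]=[(g,h),(v,w)],\qquad u(v)=[0,v],\qquad \alpha[g,v](y)=v-g(y).
\]
\end{definition}

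For fixed $g$ and $h$, the product collapses $\nu(g)\times\nu(h)$ onto $\nu(g,h)$. When $g$ and $h$ are embeddings, this is the Pontrjagin--Thom collapse from a neighborhood of $M\times M$ to a neighborhood of its diagonal.

\begin{proposition}\label{ring}
These formulas make $\mtm$ a commutative symmetric ring spectrum with unit, and $\alpha:\mtm\to F(M,S)$ a unital map of symmetric ring spectra.
\end{proposition}

\begin{proof}
The three formulas are continuous and equivariant. They pass to the quotients because, respectively, $\nu(g,h)\subset\nu(g)\times\nu(h)$, the set $\nu(0)$ is $\{|v|<1\}$, and $v\notin\nu(g)$ means that $|v-g(y)|\ge1$ for all $y$.

The product is concatenation of coordinates. It is therefore associative, it is commutative up to the block permutation, and the empty list in $\mtm_0=S^0$ is its identity. Finally,
\[
u(v)\cdot u(w)=u(v,w),\qquad
\alpha(x\cdot x')(y)=\alpha(x)(y)\wedge\alpha(x')(y),\qquad
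\alpha(u(v))(y)=v.\qedhere
\]
\end{proof}

A smooth map $\phi:M'\to M$ satisfies $\nu(g\phi)\subset\nu(g)$, so it induces a ring map $[g,v]\mapsto[g\phi,v]$. Thus $\mtm$ is a contravariant functor of $M$, and $\alpha$ is natural.

\section{Thom spaces and a proof of Theorem \ref{main}}

Fix an embedding $e:M\to\R^k$ and identify $M$ with its image. After multiplying $e$ by a large constant, which does not change $\eta$, we may choose an open tubular neighborhood $N$ of Euclidean radius greater than $\sqrt k$. Then $N$ contains the closure of $\nu(e)$. Let $r:N\to M$ be the projection. The Thom space is
\[
M^\eta=\R^k/(\R^k-N).
\]
The spectrum $\Sigma^{-k}M^\eta$ has $S^m\wedge M^\eta$ at level $m+k$, and a point at levels below $k$. Here is the classical duality theorem in its explicit form.

\begin{theorem}[Atiyah duality \cite{atiyah}; see also \cite{dp}]\label{classical}
The maps
\[
a:S^m\wedge M^\eta\to F(M,S^{m+k}),\qquad a(v\wedge w)(y)=(v,\,w-y),
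\]
form a $\pi_*$-isomorphism $\Sigma^{-k}M^\eta\to F(M,S)$.
\end{theorem}

\noindent
(The difference $w-y$ is usually read in a round ball modulo its boundary. We have followed it by the collapse onto the unit cube, which is a homotopy equivalence.)

The Thom spectrum maps to $\mtm$ by
\[
j:S^m\wedge M^\eta\to\mtm_{m+k},\qquad j(v\wedge w)=u(v)\cdot[e,w]=[(0,e),(v,w)].
\]
These maps commute with the structure maps, and $\alpha j=a$.

We shall show that after $k$ suspensions all of $\mtm_m$ deforms into the Thom space. Choose $L$ with $|w|<L$ for all $w\in N$. In particular $L\ge 1+|y|$ for all $y\in M$. Define
\begin{align*}
c&:S^k\to M^\eta, & c(w)&=Lw,\\
\delta&:F(M,S^m)\wedge M^\eta\to S^m\wedge M^\eta, & \delta(f\wedge w)&=f(r(w))\wedge w\quad(w\in N).
\end{align*}
The first is the Pontrjagin--Thom collapse. The second is the Thom diagonal followed by evaluation.

\begin{proposition}\label{deform}
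The map $\mtm_m\wedge S^k\to\mtm_{m+k}$, $x\wedge w\mapsto x\cdot u(w)$, is based homotopic to $j\circ\delta\circ(\alpha\wedge c)$.
\end{proposition}

\begin{proof}
First, $u:S^k\to\mtm_k$ is homotopic to $jc$ through the maps
\begin{equation}\label{unit}
w\longmapsto[\,te,\ (1-t+tL)w\,],\qquad 0\le t\le1.
\end{equation}
These are well defined, because for $|w|\ge1$ and $y\in M$ we have
\[
|(1-t+tL)w-ty|\ \ge\ 1+t(L-1-|y|)\ \ge\ 1.
\]

It remains to deform the map $\mtm_m\wedge M^\eta\to\mtm_{m+k}$, $x\wedge w\mapsto x\cdot[e,w]$, to $j\delta(\alpha\wedge1)$. Fix a smooth function $\chi$ on $\R^k$ that is supported in $N$ and equals $1$ on $\nu(e)$. Extend each $g:M\to\R^m$ to the smooth map $\tilde g=\chi\cdot(g\circ r)$ on $\R^k$, taken to be zero outside $N$. Put
\begin{align*}
g_t(y)&=\tilde g\bigl((1-t)y+tw\bigr)-t\tilde g(w),\\
H_t(g,v,w)&=\bigl[(g_t,e),\ (v-t\tilde g(w),\,w)\bigr].
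\end{align*}
This is continuous in $(t,g,v,w)$.

Suppose that $H_t(g,v,w)$ is not the basepoint. Then there is a $y\in M$ with
\[
|w-y|<1\quad\text{and}\quad|v-\tilde g(z)|<1,\qquad\text{where }z=(1-t)y+tw.
\]
The first inequality puts both $w$ and $z$ in $\nu(e)$. Hence $\tilde g(z)=g(r(z))$, and the second inequality gives $v\in\nu(g)$. So neither $w\in M^\eta$ nor $[g,v]$ is a basepoint. It follows that $H$ descends to a based homotopy on $\mtm_m\wedge M^\eta$.

At the two ends,
\[
H_0=[g,v]\cdot[e,w],\qquad H_1=[(0,e),(v-\tilde g(w),w)].
\]
The latter is $j\delta(\alpha[g,v]\wedge w)$: for $w\in\nu(e)$ we have $\tilde g(w)=g(r(w))$, and for other $w$ both expressions are the basepoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{ring} gives the multiplicative statements. By Theorem~\ref{classical}, $\alpha_*j_*=a_*$ is an isomorphism on stable homotopy groups, so $\alpha_*$ is surjective.

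Represent an element of its kernel by $\xi:S^q\to\mtm_m$, with $m$ so large that $\alpha\xi$ is null-homotopic. By Proposition~\ref{deform}, the map $\xi\cdot u:S^q\wedge S^k\to\mtm_{m+k}$ is homotopic to $j\delta(\alpha\xi\wedge c)$, and so is null-homotopic. By commutativity, it differs from the $k$-fold stabilization $u\cdot\xi$ only by based homeomorphisms of source and target. Thus $\xi$ is stably zero.

Hence $\alpha_*$ is an isomorphism, and so is $j_*=\alpha_*^{-1}a_*$.
\end{proof}

We now compare $\mtm$ with the part of it that comes from embeddings. Let $E_m\subset\mtm_m$ consist of the basepoint and the classes $[g,v]$ with $g$ an embedding. By Whitney's theorem it is dense when $m>2\dim M$. Since $(g,h)$ is an embedding whenever $g$ or $h$ is, a product lies in $E$ as soon as one factor does. So $E$ is a commutative symmetric ring spectrum without unit. It is the fixed-radius counterpart of Cohen's first model.

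\begin{proposition}
The inclusion $E\to\mtm$ is a $\pi_*$-isomorphism.
\end{proposition}

\begin{proof}
It is surjective on $\pi_*$ because $j$ factors through it. Suppose that $\xi:S^q\to E_m$ is null-homotopic in $\mtm_m$. Multiplying \eqref{unit} by $\xi$ gives a homotopy from $u\cdot\xi$ to $jc\cdot\xi$. Multiplying the null-homotopy of $\xi$ by $jc$ contracts $jc\cdot\xi$. Each of these homotopies has a factor in $E$, so both stay in $E$.
\end{proof}

\medskip
\noindent\textbf{Remark.}
Theorem~\ref{classical} was quoted only for brevity. Following the usual proof of duality, we can show directly that $j_*$ and $a_*$ are bijective. In particular, the identification of $\mtm$ with the Thom spectrum does not depend on that theorem.

\emph{Surjectivity.} Take $m$ even. The permutation relating $\xi\cdot u$ to $u\cdot\xi$ is then even, so a path $A_t$ in $GL_{m+k}(\R)$ joins it to the identity. Multiplying $A_t$ by the operator norm of $A_t^{-1}$ keeps the endpoints and ensures $|A_tv|\ge|v|$. Then $A_t$ acts on $\mtm_{m+k}$ by $[g,v]\mapsto[A_tg,A_tv]$, and it also acts on $S^{m+k}$. So in both $\mtm$ and $F(M,S)$, the maps $\xi$ and $\xi\cdot u$ represent the same stable class up to sign. Proposition~\ref{deform} now shows that $j_*$ is surjective.

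Likewise $a_*$ is surjective, because on $F(M,S^m)\wedge S^k$ the map $f\wedge w\mapsto f\cdot u(w)$ is homotopic to $a\delta(1\wedge c)$. To see this, apply $\alpha$ to \eqref{unit}, and then use the homotopy that sends $f\wedge w\in F(M,S^m)\wedge M^\eta$ to
\[
y\longmapsto f\bigl(r((1-t)y+tw)\bigr)\wedge(w-y),
\]
read as the basepoint when $|w-y|\ge1$.

\emph{Injectivity.} Write $U^+$ for the one-point compactification of $U$. Up to homeomorphisms, $\delta(a\wedge c)$ is the $m$-fold suspension of the collapse $V^+\to W^+$, where
\[
V=\{(w,z):w\in N,\ |z|<L\}\ \supset\ W=\{(w,z):z\in N,\ |w-r(z)|<1\}.
\]
Both are tubular neighborhoods of the diagonal copy of $M$ in $\R^{2k}$. Their projections are $r(w)$ and $r(z)$, and their fibers are bounded and convex. Shrinking the fibers towards the diagonal gives $V\supset W\supset V'\supset W'$ such that the collapses $V^+\to (V')^+$ and $W^+\to (W')^+$ are homotopy equivalences. Then $W^+\to(V')^+$ has both a left and a right homotopy inverse, and so $V^+\to W^+$ is a homotopy equivalence. Consequently, if $a\xi$ is null-homotopic, so is $\xi\wedge S^k$. Thus $a_*=\alpha_*j_*$ is injective, and therefore so is $j_*$.

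\begin{thebibliography}{99}

\bibitem{atiyah} M.~F.~Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem{cohen} R.~L.~Cohen, \emph{Multiplicative properties of Atiyah duality}, Homology Homotopy Appl. \textbf{6} (2004), 269--281; arXiv:math/0403486.

\bibitem{dp} A.~Dold and D.~Puppe, \emph{Duality, trace, and transfer}, Proceedings of the International Conference on Geometric Topology (Warsaw, 1978), PWN, Warsaw, 1980, 81--102.

\bibitem{hovey} M.~Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra \textbf{165} (2001), 63--127.

\bibitem{hss} M.~Hovey, B.~Shipley and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc. \textbf{13} (2000), 149--208.

\bibitem{mmss} M.~A.~Mandell, J.~P.~May, S.~Schwede and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. (3) \textbf{82} (2001), 441--512.

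\bibitem{ms} J.~Milnor and E.~Spanier, \emph{Two remarks on fiber homotopy type}, Pacific J. Math. \textbf{10} (1960), 585--590.

\bibitem{moriya} S.~Moriya, \emph{On Cohen--Jones isomorphism in string topology}, arXiv:2003.03704.

\bibitem{rezk} C.~Rezk, \emph{Frobenius pairs and Atiyah duality}, arXiv:1303.3567.

\bibitem{royer} A.~M.~Royer, \emph{Generalized string topology and derived Koszul duality}, arXiv:1306.6708.

\end{thebibliography}

\end{document}
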